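\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\mo{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\As}{As}
\begin{document}

\title[Weil restrictions and Calabi-Yau manifolds]
{Weil restrictions and higher-dimensional modular Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
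\subjclass[2020]{14J32, 14E15, 14G10, 11G15}
\begin{abstract}
The Kummer quotient of the Weil restriction of an elliptic curve over an abelian number field has a crepant resolution over $\QQ$ if and only if the odd part of the Galois group is cyclic. We prove this and similar criteria. We also determine, in every dimension $n\ge3$, which newforms with complex multiplication are realized by crepant resolutions of $\QQ$-forms of the Kummer quotients of Cynk and Hulek.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Rigid Calabi-Yau threefolds over $\QQ$ are now known to be modular \cite{GY}. Much less is known in the opposite direction. Mazur and van Straten asked whether every newform of weight $n+1$ with rational coefficients is \emph{realized} by a Calabi-Yau $n$-fold $X$ over $\QQ$, in the sense that its Galois representation occurs in $H^n(X)$. The same question can be asked for other motives with $h^{n,0}=1$, such as the Asai motive \cite{Asai} of a rational Hilbert newform of parallel weight $2$ over a field of degree $n$.

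In dimension $2$ all the newforms in question have complex multiplication (CM), and Elkies and Sch\"utt \cite{ES} found a $K3$ surface for every known one. In general, rational newforms of weight $n+1$ with CM by $K$ exist exactly when the exponent of the class group of $K$ divides $n$ \cite{Sch}. In dimension $3$, Cynk and Sch\"utt \cite{CS} treated the fields of class number $3$ by applying a Kummer construction to the Weil restriction of an elliptic curve over a cubic field.

The first examples in higher dimension are due to Cynk and Hulek \cite{CH}; see also \cite{Bu} and \cite{PR}. They showed that a quotient $(E_1\times\dots\times E_n)/\ZZ_2^{n-1}$ of a product of elliptic curves has a crepant resolution. Their resolution depends on an ordering of the factors. It is defined over $\QQ$ if each factor is, which for CM curves means class number one. To reach other CM fields, or Asai motives, one has to let the Galois group permute the factors. The quotient is then still defined over $\QQ$, but the resolution in general is not. The aim of this paper is to decide when another crepant resolution descends.

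In Section~\ref{sec:res} we show that the ordering can be replaced by an arrangement of the factors on a circle. In Section~\ref{sec:obs} we prove a converse: a group which permutes an odd number of concurrent branches transitively, and preserves a crepant resolution, must preserve such an arrangement.

These results are applied to Weil restrictions in Section~\ref{sec:weil}. Theorem~\ref{thm:crit} gives a complete answer for number fields of odd degree, for fields without intermediate subfields, and for abelian, or more generally nilpotent, fields. In particular we obtain simply connected Calabi-Yau manifolds over $\QQ$ which realize Asai motives in any degree (Corollary~\ref{cor:asai}).

Section~\ref{sec:cm} deals with curves with CM by a field $K$. By Theorem~\ref{thm:cm}, a model of the quotient with a crepant resolution over $\QQ$ exists if and only if the class number divides $n$ and the odd part of the class group is cyclic. In that case all rational newforms of weight $n+1$ with CM by $K$ are realized. If the class group is cyclic, this answers the question of Mazur and van Straten for $K$ in every weight $\ge4$.

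This falls short of a solution of their problem. We obtain no new elliptic newforms without CM. Our negative results concern crepant resolutions of Kummer quotients, and do not exclude other Calabi-Yau manifolds.

As in \cite{CH}, a Calabi-Yau $n$-fold is a smooth, projective, geometrically connected variety with trivial canonical bundle and $H^q(\mo)=0$ for $0<q<n$. By $H^n(X)$ we mean the $\ell$-adic cohomology over an algebraic closure.

\section{Resolution of singularities of double covers}
\label{sec:res}

Let $k$ be a field of characteristic $0$ and put $\Gamma=\Gal(\bar k/k)$. Let $Y$ be a smooth projective variety over $k$ and $\bar X\to Y$ a double cover over $k$, whose branch divisor $D$ has simple normal crossings over $\bar k$. We write
\[
D_{\bar k}=\sum_{i\in\Sigma}D_i,
\]
where the $D_i$ are smooth, possibly disconnected, divisors which are permuted by $\Gamma$. If $x_i$ is a local equation of $D_i$, then $\bar X$ is locally given by
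\[
w^2=u\prod_{i\in\Sigma}x_i
\]
with a unit $u$. Thus $\bar X$ is normal and Gorenstein. A \emph{crepant resolution over $k$} is a proper birational $k$-morphism $X\to\bar X$ with $X$ smooth and $K_{X/\bar X}=0$.

\begin{definition}
A \emph{polygon} on a finite set is an arrangement of its elements on a circle. An \emph{arc} is a non-empty set of consecutive elements. A group acting on the set \emph{preserves} the polygon if it maps arcs to arcs.
\end{definition}

If the set has $s\ge3$ elements, such a group acts through the dihedral group of the $s$-gon.

\begin{prop}\label{prop:res}
If $\Gamma$ preserves a polygon on $\Sigma$, then $\bar X$ has a projective crepant resolution over $k$, to which the covering involution lifts.
\end{prop}

\begin{proof}
For an arc $I$ let $\mathcal J_I$ be the ideal sheaf on $\bar X_{\bar k}$ generated locally by $w$ and $\prod_{i\in I}x_i$. Let $\mathcal J$ be the product of the $\mathcal J_I$ over all arcs. It is stable under the covering involution. It is also stable under $\Gamma$, and hence defined over $k$. We take for $X$ the normalization of the blow-up of $\mathcal J$.

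Smoothness and crepancy can be checked \'etale locally over $\bar k$. Consider a point lying on exactly $s\ge1$ of the $D_i$, and number these $1,\dots,s$ in their order on the circle. The non-empty intersections of arcs with $\{1,\dots,s\}$ are exactly the arcs of this $s$-gon. Up to a smooth factor, $\bar X$ is the toric variety $w^2=x_1\cdots x_s$. It belongs to the cone $\RR^s_{\ge0}$ and the lattice
\[
N=\{a\in\ZZ^s : a_1+\dots+a_s \text{ is even}\}.
\]
The characters $x_i$ and $w$ correspond to the linear forms $a_i$ and $\eta(a)=\frac12\sum a_i$. The ideal $\mathcal J$ is monomial. The fan of its normalized blow-up is the coarsest one on which all the functions $\min(\eta(a),\sum_{i\in I}a_i)$ are linear. So it is obtained by cutting the cone along the hyperplanes
\[
\sum_{i\in I}a_i=\eta(a),
\]
where $I$ runs through the proper arcs of the $s$-gon. Complementary arcs give the same hyperplane, so it suffices to take $I=\{i+1,\dots,j\}$ with $0\le i<j\le s-1$.

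Put $b_0=0$ and $b_j=a_1+\dots+a_j$. The coordinates $(b_1,\dots,b_{s-1},\eta)$ identify $N$ with $\ZZ^s$. The slice $\eta=1$ of the cone is the simplex
\[
0\le b_1\le\dots\le b_{s-1}\le2,
\]
and we cut it along the hyperplanes $b_j-b_i=1$. In the interior of the simplex $0<b_j-b_i<2$ for $i<j$. Hence the pieces are chambers of the arrangement of all hyperplanes $b_j-b_i\in\ZZ$ in $\RR^{s-1}$.

Such a chamber is given by fixing the integer parts of $b_1,\dots,b_{s-1}$ and the order of their fractional parts. Its vertices are therefore
\[
p,\quad p+e_{\tau(1)},\quad\dots,\quad p+e_{\tau(1)}+\dots+e_{\tau(s-1)}
\]
for some $p\in\ZZ^{s-1}$ and some permutation $\tau$. Consequently every maximal cone of the fan is spanned by a basis of $N$ on which $\eta=1$. This shows that $X$ is smooth. The generator
\[
\frac{dx_1\wedge\dots\wedge dx_s}{w}=w\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_s}{x_s}
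\]
of the canonical sheaf of $\bar X$ has order $\eta(a)-1=0$ along the divisor belonging to a ray generator $a$. So the resolution is crepant.
\end{proof}

\begin{remark}
The subdivision used here is the classical alcove triangulation of a dilated simplex; see \cite{KKMS}, \cite{LP}. Its restriction to the second hypersimplex is the triangulation of De Loera, Sturmfels and Thomas \cite{DST}. What matters for us is that it comes from an ideal sheaf which depends only on the set of arcs.
\end{remark}

\section{An obstruction to crepant resolutions}
\label{sec:obs}

We keep the double cover $\bar X\to Y$. Let $Z\subset Y_{\bar k}$ be an irreducible component of an intersection of components of $D_{\bar k}$. Let $O$ be the set of irreducible components of $D_{\bar k}$ which contain $Z$, and assume that $s=\#O\ge2$. Then $Z$ has codimension $s$.

\begin{prop}\label{prop:obs}
Let $\Delta\subset\Gamma$ be a subgroup which stabilizes $Z$ and acts transitively on $O$. Assume that $\bar X$ has a crepant resolution $X$ over $k$, not necessarily projective. If $s$ is odd, then $\Delta$ preserves a polygon on $O$. If $s$ is even, then $\Delta$ preserves a partition of $O$ into pairs.
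\end{prop}

We shall read off the polygon, resp.\ the partition, from the divisors of $X$ through the centre of an invariant valuation. This needs some preparation, for which we work over $\bar k$.

Let $R$ be the local ring of $Y$ at the generic point of $Z$, and $\kappa$ its residue field. The equations $x_1,\dots,x_s$ of the components in $O$ form a regular system of parameters, and $w^2=ux_1\cdots x_s$ with $u\in R^\times$. For $t\in\RR^s_{>0}$ let $v_t$ be the monomial valuation of $R$ with $v_t(x_i)=t_i$. Its associated graded ring is $\kappa[x_1,\dots,x_s]$. The initial form of $ux_1\cdots x_s$ is not a square in the fraction field of this ring. Hence no cancellation can occur in $\alpha+\beta w$ for $\alpha,\beta\in R$. So $v_t$ has a unique extension to the function field of $\bar X$, given by
\[
v_t(\alpha+\beta w)=\min\Bigl(v_t(\alpha),\ v_t(\beta)+\tfrac12\textstyle\sum t_i\Bigr).
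\]
The value of $v_t$ on a fixed non-zero function is continuous in $t$.

Let $\xi_t$ be the centre of $v_t$ on $X$. This is a scheme point lying over the generic point of $Z$, so its codimension is at most $s$. Let $\mathcal E_t$ be the set of prime divisors of $X$ through $\xi_t$ on which $w$ vanishes. For $F\in\mathcal E_t$ put
\[
a(F)=(\ord_Fx_1,\dots,\ord_Fx_s)\in N,
\]
where $N$ is the lattice from the previous section.

\begin{lemma}\label{lem:basis}
Each vector $a(F)$ is of the form $e_i+e_j$, possibly with $i=j$. If $t_1,\dots,t_s$ are linearly independent over $\QQ$, then $\mathcal E_t$ has exactly $s$ elements and their vectors form a basis of $N$.
\end{lemma}

\begin{proof}
Complete $dx_1,\dots,dx_s$ to a basis of $\Omega^1_{R/\bar k}$ by differentials of elements of $R$, and let $\theta$ be the wedge product of the latter. The form
\[
\omega=w\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_s}{x_s}\wedge\theta
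\]
generates the canonical sheaf of $\bar X$ over $R$. By crepancy it generates the canonical sheaf of $X$ at $\xi_t$.

Let $F$ be a prime divisor on a smooth birational model of $X$ whose local ring contains $R$. The logarithmic form $\omega/w$ has at most a simple pole along $F$, so
\begin{equation}\label{eq:lc}
\ord_Fw\le\ord_F\omega+1.
\end{equation}
For $F\in\mathcal E_t$ this gives $\ord_Fw=1$. The entries of $a(F)$ therefore add up to $2$, which is the first assertion. Next take for $F$ the divisor obtained by blowing up $\xi_t$. The left hand side of \eqref{eq:lc} is then at least $\#\mathcal E_t$, and the right hand side is the codimension of $\xi_t$. Hence $\#\mathcal E_t\le s$.

For $F\in\mathcal E_t$ let $z_F$ be a local equation at $\xi_t$. Up to a unit, $x_i$ equals $\prod_Fz_F^{\ord_Fx_i}$, and so
\[
t=\sum_{F\in\mathcal E_t}v_t(z_F)\,a(F).
\]
The value group of $v_t$ is generated by the $t_i$ and $\frac12\sum t_i$. Thus $v_t(z_F)=m_F(t)$ for some $m_F\in\Hom(N,\ZZ)$. If the $t_i$ are linearly independent over $\QQ$, then the rational linear identity $t=\sum m_F(t)a(F)$ remains true when $t$ is replaced by any vector. Applying it to the elements of $N$, we see that the $a(F)$ generate $N$. There are at most $s$ of them, so they form a basis.
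\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $\mathbf 1=(1,\dots,1)$. We claim that $\xi_t$ lies in the closure of $\xi_{\mathbf 1}$ for $t$ close to $\mathbf 1$. Cover the complement of this closure by finitely many affine open sets. The point $\xi_t$ lies in one of them if and only if $v_t\ge0$ on a finite set of generators of its coordinate ring. This is a closed condition on $t$, and it fails for $t=\mathbf 1$. The claim follows.

Choose such a $t$ with linearly independent coordinates. Then $\mathcal E_{\mathbf 1}\subset\mathcal E_t$. By Lemma~\ref{lem:basis}, the vectors $a(F)$ with $F\in\mathcal E_{\mathbf 1}$ are distinct and form part of a basis of $N$.

We regard $e_i+e_j$ as an edge joining $i$ and $j$, and obtain a graph on $O$ with at most $s$ edges. No vertex is isolated, since $v_{\mathbf 1}(x_i)>0$. The valuation $v_{\mathbf 1}$ is the unique extension of the order of vanishing along $Z$, so it is $\Delta$-invariant. Since $X$ is defined over $k$, the graph is $\Delta$-invariant too. By transitivity all vertices have the same degree $\delta$, where loops count twice. The number of edges is $s\delta/2$, so $\delta=1$ or $\delta=2$.

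If $\delta=1$, then $s$ is even and the graph is a partition into pairs. If $\delta=2$, then there are $s$ edges, and they form a basis of $N$. The graph is then connected, for otherwise the sum of the coordinates belonging to one component would be even on all of $N$. So it is a cycle through all the vertices. Its length $s$ is odd, because the edges of a cycle of even length are linearly dependent.
\end{proof}

\section{The Kummer construction for Weil restrictions}
\label{sec:weil}

Following \cite[Section 2]{CH}, by a \emph{Calabi-Yau manifold with involution} we mean a double cover $V\to W$ of the following kind. The manifold $W$ is projective with $H^q(\mo_W)=0$ for $q>0$. The cover is defined by the line bundle $-K_W$ and a smooth non-empty divisor $B\in|-2K_W|$. An elliptic curve with the involution $-1$ is an example.

We shall use the following result \cite[Proposition 2.1]{CH}. Given two such covers, blow up $W\times W'$ along $B\times B'$, and take the double cover branched along the strict transform of $B\times W'+W\times B'$. This is again a Calabi-Yau manifold with involution, and it is a crepant resolution of $(V\times V')/\ZZ_2$. The construction involves no choices and is symmetric in $V$ and $V'$.

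Let $L$ be a finite product of number fields and $\Sigma=\Hom(L,\bar\QQ)$. From now on $\Gamma=\Gal(\bar\QQ/\QQ)$. Let $V$ be a Calabi-Yau manifold with involution over $L$. Over $\bar\QQ$ the Weil restriction $R_{L/\QQ}V$ becomes $\prod_{\sigma\in\Sigma}V^\sigma$. The group
\[
G_\Sigma=\Bigl\{(m_\sigma)\in\ZZ_2^\Sigma:\ \sum m_\sigma=0\Bigr\}
\]
acts on this product and is stable under $\Gamma$. Hence the \emph{Kummer quotient}
\[
\Km(V)=(R_{L/\QQ}V)/G_\Sigma
\]
is defined over $\QQ$. It has trivial canonical sheaf. It is a double cover of $R_{L/\QQ}W$, branched along the sum of the pullbacks $D_\sigma$ of the divisors $B^\sigma$.

\begin{definition}
The $\Gamma$-set $\Sigma$ is \emph{polygonal} if there is a chain of equivariant surjections
\[
\Sigma=\Sigma_0\longrightarrow\Sigma_1\longrightarrow\dots\longrightarrow\Sigma_r\qquad(r\ge0),
\]
whose fibres have at most two elements, such that $\Gamma$ preserves a polygon on $\Sigma_r$.
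\end{definition}

\begin{prop}\label{prop:weil}
If $\Sigma$ is polygonal, then $\Km(V)$ has a crepant resolution $X$ over $\QQ$ which is a Calabi-Yau manifold, and the covering involution lifts to $X$. If $V$ is an elliptic curve and $\#\Sigma\ge2$, then $X(\CC)$ is simply connected.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$ the resolution is given by Proposition~\ref{prop:res}. Let $r>0$. For each fibre $\{\sigma,\sigma'\}$ of $\Sigma_0\to\Sigma_1$ with two elements, replace $V^\sigma$ and $V^{\sigma'}$ by the above resolution of $(V^\sigma\times V^{\sigma'})/\ZZ_2$. Leave the other factors unchanged. This is compatible with the action of $\Gamma$. So we obtain a Calabi-Yau manifold with involution $V_1$ over the algebra corresponding to $\Sigma_1$, and a projective birational morphism
\[
\Km(V_1)\longrightarrow\Km(V)
\]
over $\QQ$, which commutes with the covering involutions. It is crepant, since on both sides the canonical sheaf is generated by the product of the canonical forms of the $V^\sigma$. Now apply the induction hypothesis to $V_1$.

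Quotient singularities are rational. Hence $H^*(\mo_X)$ is the $G_\Sigma$-invariant part of $\bigotimes_\sigma H^*(\mo_{V^\sigma})$. This tensor product is a sum of lines, one for each subset $S\subset\Sigma$, on which $G_\Sigma$ acts by $(-1)^{\sum_{\sigma\in S}m_\sigma}$. The character is trivial only for $S=\emptyset$ and $S=\Sigma$. So $X$ is a Calabi-Yau manifold.

If $V^\sigma=\CC/\Lambda_\sigma$, then $\Km(V)(\CC)$ is the quotient of $\CC^\Sigma$ by $(\bigoplus\Lambda_\sigma)\rtimes G_\Sigma$. This group is generated by the maps which change the signs of two coordinates $\sigma,\sigma'$ and then translate by an element of $\Lambda_\sigma\oplus\Lambda_{\sigma'}$. These maps have fixed points, so the quotient is simply connected by Armstrong's theorem \cite{Arm}. A resolution of quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}.
\end{proof}

\begin{theorem}\label{thm:crit}
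Let $L$ be a number field of degree $d\ge3$, and let $G$ be the image of $\Gamma$ in the group of permutations of $\Sigma$. Let $V$ be a Calabi-Yau manifold with involution over $L$. Assume that some geometric component of the branch divisor is defined over $L$, as is the case for elliptic curves.
\begin{enumerate}
\item Let $d$ be odd. Then $\Km(V)$ has a crepant resolution over $\QQ$ if and only if $G$ is the cyclic or the dihedral group of a $d$-gon.
\item Let $L$ have no subfields other than $\QQ$ and $L$. Then $\Km(V)$ has a crepant resolution over $\QQ$ if and only if $d$ is prime and $G$ is the cyclic or the dihedral group of a $d$-gon.
\item Let $L/\QQ$ be Galois with nilpotent group, for instance abelian. Then $\Km(V)$ has a crepant resolution over $\QQ$ if and only if the odd part of $G$ is cyclic.
\end{enumerate}
Whenever the resolution exists, it can be chosen to be a Calabi-Yau manifold.
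\end{theorem}

\begin{proof}
In (1) and (2) the stated conditions imply that $\Sigma$ is polygonal with $r=0$. In (3) write $G=G_2\times G'$, with $G_2$ a $2$-group and $G'$ of odd order. Choose subgroups $1=P_0\subset\dots\subset P_r=G_2$, each of index $2$ in the next, and put $\Sigma_i=G/P_i$. If $G'$ is cyclic, then $G$ acts on $\Sigma_r$ by rotations of a polygon. So in all three cases the condition is sufficient, by Proposition~\ref{prop:weil}.

Conversely, assume that a crepant resolution exists. Let $B_0$ be a geometric component of $B$ defined over $L$. For a subgroup $\Delta\subset\Gamma$ and a $\Delta$-orbit $O\subset\Sigma$, the variety
\[
Z=\prod_{\sigma\in O}B_0^\sigma\times\prod_{\sigma\notin O}W^\sigma
\]
is irreducible and stable under $\Delta$. The components of the branch divisor containing it are indexed by $O$. So Proposition~\ref{prop:obs} applies to every such orbit with at least two elements.

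For (1) take $\Delta=\Gamma$. Then $G$ is a transitive subgroup of the dihedral group of an odd polygon, and so it contains all rotations. In (2) the group $G$ is primitive, so it preserves no partition into pairs. Hence $d$ is odd, (1) applies, and primitivity forces $d$ to be prime. For (3) we may assume $G'\neq1$, and take for $\Delta$ the inverse image of $G'$. The group $G'$ acts faithfully on each of its orbits. It is therefore a subgroup of odd order of a dihedral group, and hence cyclic.
\end{proof}

In particular, if $G$ is the full symmetric group, then a crepant resolution exists for $d=3$, the case considered in \cite{CS}, and for no larger $d$. For arbitrary fields of even degree we do not know whether it is necessary that $\Sigma$ be polygonal.

For an elliptic curve $E$ over $L$ we denote by $\As(E)$ the tensor induction of $H^1(E)$ from $L$ to $\QQ$. It has dimension $2^d$. If $L$ is totally real and $E$ belongs to a Hilbert newform, then this is the Asai representation of that form.

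\begin{cor}\label{cor:asai}
Let $L$ be a number field of degree $d\ge2$ with $\Sigma$ polygonal, and let $E$ be an elliptic curve over $L$. Then there is a simply connected Calabi-Yau $d$-fold $X$ over $\QQ$ with $\As(E)\subset H^d(X)$. If $d$ is odd, then $H^d(X)\cong\As(E)$.
\end{cor}

\begin{proof}
Let $X$ be as in Proposition~\ref{prop:weil}. The K\"unneth component $\bigotimes_\sigma H^1(E^\sigma)$ is $G_\Sigma$-invariant, so it lies in $H^d(\Km(E))$. This group injects into $H^d(X)$, because $\Km(E)$ has only quotient singularities.

Since classes of degree one anticommute, the K\"unneth component is the twist of $\As(E)$ by the sign character of $\Sigma$. The covering involution acts on it as $-1$. So we can remove the sign character by replacing $X$ with the corresponding quadratic twist.

For odd $d$ the resolution of Cynk and Hulek has $b_d=2^d$ \cite[Lemma 2.4]{CH}. Birational Calabi-Yau manifolds have the same Betti numbers \cite{Bat}, which gives the last assertion.
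\end{proof}

\begin{examp}
Let $p$ be an odd prime, and let $L$ be the layer of degree $p^m>1$ in the cyclotomic $\ZZ_p$-extension of $\QQ$. Every elliptic curve over $L$ is modular \cite{Th}. So each of them gives a Calabi-Yau manifold over $\QQ$ of dimension $p^m$, whose middle cohomology is the Asai representation of a Hilbert newform.
\end{examp}

\section{Calabi-Yau manifolds with complex multiplication}
\label{sec:cm}

Let $K\subset\bar\QQ$ be an imaginary quadratic field with class group $\Cl(K)$ and class number $h$. We exclude $\QQ(i)$ and $\QQ(\sqrt{-3})$, which are the subject of \cite[Sections 3 and 4]{CH}. By a \emph{Kummer variety with CM by $K$} we mean any variety $\bar X$ over $\QQ$ such that
\[
\bar X_{\bar\QQ}\cong(E_1\times\dots\times E_n)/G_n.
\]
Here the $E_i$ are elliptic curves with CM by orders in $K$, and $G_n\cong\ZZ_2^{n-1}$ is the group of even sign changes. We do not assume that $\bar X$ comes from a Weil restriction.

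The following lemma is contained in Sch\"utt's classification \cite{Sch}. We include the short argument.

\begin{lemma}\label{lem:twist}
Let $n\ge1$. Any two newforms of weight $n+1$ with rational coefficients and CM by $K$ are quadratic twists of each other. If such a form exists, then the exponent of $\Cl(K)$ divides $n$.
\end{lemma}

\begin{proof}
Let $\psi$ be the Gr\"ossencharakter of infinity type $(n,0)$ belonging to such a form, and let $p=\mathfrak p\bar{\mathfrak p}$ be a split prime not dividing the level. Then $\psi(\mathfrak p)$ and $\psi(\bar{\mathfrak p})$ are the roots of a quadratic polynomial over $\QQ$. Some power $\psi(\mathfrak p)^m$ with $m>0$ is an element of $K$ generating $\mathfrak p^{nm}$, and is therefore irrational. It follows that $\psi(\mathfrak p)$ lies in $K$ and generates $\mathfrak p^n$, and that $\psi(\bar{\mathfrak p})$ is its conjugate. Such primes $\mathfrak p$ represent all ideal classes, which proves the second assertion.

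The quotient $\chi$ of two such characters has finite order. On split primes it takes values in $K$, hence in $\{\pm1\}$, and $\chi(\mathfrak p)=\chi(\bar{\mathfrak p})$. By Chebotarev's theorem, $\chi$ cuts out an extension of $K$ of degree at most $2$ which is Galois over $\QQ$. A cyclic quartic field has no imaginary quadratic subfield. So $\chi$ is the restriction of a character of $\Gamma$ of order at most $2$.
\end{proof}

\begin{theorem}\label{thm:cm}
For $n\ge3$ the following are equivalent.
\begin{enumerate}
\item The class number $h$ divides $n$, and the odd part of $\Cl(K)$ is cyclic.
\item Some Kummer variety of dimension $n$ with CM by $K$ has a crepant resolution over $\QQ$.
\end{enumerate}
If these conditions hold, then every newform of weight $n+1$ with rational coefficients and CM by $K$ is realized by such a resolution, which is moreover a simply connected Calabi-Yau $n$-fold over $\QQ$.
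\end{theorem}

\begin{proof}
Assume (1) and write $n=mh$. Let $E$ be an elliptic curve with CM by $\mo_K$, defined over $F=\QQ(j(E))$, and let $H=FK$ be the Hilbert class field. Then
\[
G=\Gal(H/\QQ)=\Cl(K)\rtimes\langle c\rangle,
\]
where $c$ fixes $F$ and acts on $\Cl(K)$ by inversion. Put $L=H^{m/2}$ if $m$ is even, and $L=F\times H^{(m-1)/2}$ if $m$ is odd. The set $\Sigma$ has $n$ elements. It is a union of copies of $G$ and at most one copy of $G/\langle c\rangle$.

We claim that $\Sigma$ is polygonal. Choose subgroups $1=C_0\subset\dots\subset C_r$, each of index $2$ in the next, where $C_r$ is the $2$-part of $\Cl(K)$. They are normal in $G$, so the quotients $\Sigma_i=C_i\backslash\Sigma$ form a chain of $\Gamma$-sets with fibres of size two. By assumption $G/C_r$ is dihedral (or of order $2$). Thus it acts faithfully on a circle, with $c$ acting as a reflection. This circle contains infinitely many free orbits, and an orbit with stabilizer $\langle c\rangle$. Hence $\Sigma_r$ embeds equivariantly into the circle, which proves the claim. By Proposition~\ref{prop:weil}, the variety $\Km(E_L)$ has a crepant resolution $X$ over $\QQ$ which is a simply connected Calabi-Yau manifold. In particular (2) holds.

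Next we find the newform. Let $A=R_{L/\QQ}E_L$. We let $K$ act on each factor $E^\sigma$ in such a way that the action on the tangent space is given by the inclusion $K\subset\bar\QQ$. The diagonal action on $A$ is defined over $K$, and the elements of $\Gamma$ which are non-trivial on $K$ conjugate it. Let
\[
T\subset\bigotimes_\sigma H^1(E^\sigma)\subset H^n(X)
\]
be the subspace on which the $n$ actions of $K$ agree. It is stable under $\Gamma$ and free of rank one over $K\otimes\QQ_\ell$. As a representation of $\Gal(\bar\QQ/K)$ it is the determinant of $H^1(A)$ over $K\otimes\QQ_\ell$.

Now $A_K$ is a product of $m$ Weil restrictions from $H$ to $K$ of curves with CM by $\mo_K$. Up to a quadratic character, the determinant of an induced character is its transfer. By class field theory, $T$ is therefore given, up to a quadratic character, by the product of the restrictions to the id\`eles of $K$ of the Gr\"ossencharaktere of these curves. This is a Gr\"ossencharakter $\psi$ of infinity type $(n,0)$ with values in $K$.

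So $T$ is the representation induced from $\psi$. Its Frobenius traces are $\psi(\mathfrak p)+\overline{\psi(\mathfrak p)}$ at split primes and $0$ at inert primes. Hence it belongs to a newform of weight $n+1$ with rational coefficients and CM by $K$. The covering involution of $X$ acts on $T$ as $-1$. Twisting $X$ by means of this involution, we realize all quadratic twists of the form, again by crepant resolutions of Kummer varieties. The last assertion of the theorem now follows from Lemma~\ref{lem:twist}.

It remains to show that (2) implies (1). Let $\bar X$ be a Kummer variety with a crepant resolution over $\QQ$. Write $E_1\times\dots\times E_n=\CC^n/\Lambda$. We first check that $\Gamma$ respects the product structure.

The fixed loci of the non-trivial elements of $G_n$ have codimension at least $2$. So the smooth locus of $\bar X(\CC)$ has fundamental group $\Lambda\rtimes G_n$, and $\Lambda$ is its unique maximal abelian subgroup of finite index. For $\gamma\in\Gamma$, the isomorphism $\bar X_{\bar\QQ}^\gamma\cong\bar X_{\bar\QQ}$ given by the $\QQ$-structure therefore lifts to an isomorphism of varieties
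\[
E_1^\gamma\times\dots\times E_n^\gamma\longrightarrow E_1\times\dots\times E_n
\]
which normalizes $G_n$. Since $n\ge3$, the group $G_n$ acts on the tangent spaces of the factors by pairwise distinct characters. Hence the lift is a product of isomorphisms of curves $E_i^\gamma\cong E_{\gamma(i)}$ which commute with $-1$. This defines an action of $\Gamma$ on $\{1,\dots,n\}$. It also shows that the involution of the double cover $\bar X_{\bar\QQ}\to(\PP^1)^n$ is defined over $\QQ$. So we are in the situation of Section~\ref{sec:obs}. The branch divisor has four components for each index $i$.

Let $\mathcal C$ be the set of isomorphism classes of elliptic curves over $\bar\QQ$ with CM by $\mo_K$. The group $\Gal(\bar\QQ/K)$ acts on $\mathcal C$ through a simply transitive action of $\Cl(K)$. If $\mathfrak f_i$ is the conductor ideal of the order $\operatorname{End}(E_i)$, then $i\mapsto E_i/E_i[\mathfrak f_i]$ is an equivariant map
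\[
\{1,\dots,n\}\longrightarrow\mathcal C .
\]
All its fibres have the same size, so $h$ divides $n$.

Finally, let $p$ be an odd prime dividing $h$, and let $\Delta$ be a Sylow pro-$p$ subgroup of $\Gal(\bar\QQ/K)$. It maps onto the $p$-part $\Cl(K)_p$ of the class group. Let $O\subset\{1,\dots,n\}$ be a $\Delta$-orbit. It maps onto a free orbit of $\Cl(K)_p$ in $\mathcal C$. Hence $\#O$ is a positive power of $p$, and $\Cl(K)_p$ is a quotient of the permutation group induced by $\Delta$ on $O$.

The stabilizer in $\Delta$ of an index $i\in O$ is a pro-$p$ group. Since $p\nmid4$, it fixes one of the four branch components belonging to $i$. The $\Delta$-orbit of this component contains exactly one component for each index in $O$. Their intersection $Z$ is irreducible and stable under $\Delta$. By Proposition~\ref{prop:obs}, the group $\Delta$ preserves a polygon on $O$. A $p$-subgroup of a dihedral group is cyclic, and so $\Cl(K)_p$ is cyclic.
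\end{proof}

\begin{cor}
If $\Cl(K)$ is cyclic, then every newform of weight $k\ge4$ with rational coefficients and CM by $K$ is realized by a simply connected Calabi-Yau $(k-1)$-fold over $\QQ$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:twist} the class number divides $k-1$.
\end{proof}

\begin{examp}
The fields $\QQ(\sqrt{-47})$ and $\QQ(\sqrt{-71})$ have class numbers $5$ and $7$. Their rational newforms of weight $6$, resp.\ $8$, are thus realized by Calabi-Yau fivefolds, resp.\ sevenfolds, over $\QQ$.

On the other hand, the class group of $\QQ(\sqrt{-4027})$ is $\ZZ_3\times\ZZ_3$. This field has rational newforms in every weight $3m+1$ with $m\ge1$. In every dimension divisible by $9$ it has Kummer varieties, and these admit crepant resolutions over $\bar\QQ$. None of them has a crepant resolution over $\QQ$.
\end{examp}

\end{document}
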